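# An exchange proof of the successive-decoding sum-capacity of the deterministic interference channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhao, Tan, Avestimehr, Diggavi and Pottie determined the sum-capacity of the two-user deterministic interference channel under successive decoding, and showed that it oscillates with the cross gain. We derive their theorem from one observation. If every level that a user leaves unused is occupied by interference at that user's own receiver, then the scheme is optimal, because whatever one user gains the other must lose. This removes the case analysis and the decomposition into subproblems from the original proof, and gives the single formula $R(\alpha)=\frac12+\frac12\operatorname{dist}(1,2(1-\alpha)\mathbb Z)$ for $0\le\alpha<1$. We also give short proofs of their results on asymmetric channels and on the number of messages.

## 1. The problem and the results

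### The model

The channel has real direct gains $n_{11}\ge n_{22}\ge0$ and cross gains $n_{12},n_{21}$. Throughout, $\{i,j\}=\{1,2\}$, $|\cdot|$ is Lebesgue measure, and

$$n_i=n_{ii},\qquad \beta_i=n_{ii}-n_{ij},\qquad I_i=[0,n_i).$$

The points of $I_i$ are the signal levels of user $i$, counted from the most significant one. At receiver $i$, level $x$ of user $i$ collides with level $x-\beta_i$ of user $j$.

A **scheme** is a pair of measurable sets $A_i\subseteq I_i$ of active levels with no collisions:

$$A_1\cap(A_2+\beta_1)=\varnothing,\qquad A_2\cap(A_1+\beta_2)=\varnothing. \tag{1}$$

Its **sum-rate** is $|A_1|+|A_2|$. The largest sum-rate is the constrained sum-capacity $C$. The **number of messages** of user $i$ is the least number of intervals whose union is $A_i$.

This is the problem of [1, Section III-A]. In terms of the indicator functions used there,

$$A_1=\{f_1=1\},\qquad A_2=\{f_2=1\}-(n_{11}-n_{22}),$$

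and (1) is the pair of complementarity conditions that models successive decoding. We have deleted the right endpoint of $I_i$. This changes no rate and increases no message count.

The **symmetric channel** has $n_1=n_2=1$ and $n_{12}=n_{21}=\alpha\in[0,1]$, so that $\beta_1=\beta_2=\beta:=1-\alpha$. Its symmetric capacity is $R(\alpha)=C/2$. We will see that both users can have this rate simultaneously.

### Previous results

The main theorem of Zhao et al. is the following.

**Theorem** [1, Theorem 1]. *In the symmetric channel:*

- *$R(\alpha)=1-\alpha/2$ at $\alpha=\frac{2n}{2n+1}$, for $n\ge0$;*
- *$R(\alpha)=1/2$ at $\alpha=\frac{2n-1}{2n}$, for $n\ge1$, and at $\alpha=1$;*
- *$R$ is affine and decreasing on $[\frac{2n}{2n+1},\frac{2n+1}{2n+2}]$, for $n\ge0$;*
- *$R$ is affine and increasing on $[\frac{2n-1}{2n},\frac{2n}{2n+1}]$, for $n\ge1$.*

Their proof cuts $[0,1]$ into segments of length $\beta$ and treats odd and even numbers of segments separately. In each case it regroups the constraints into two independent optimization problems. It then computes an upper bound for each problem and matches it with a construction.

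They also solve asymmetric channels, in six parameter cases [1, Appendix B, including Theorem 4]. Finally, they show that if either user has fewer messages than in their optimal scheme, then the sum-rate is at most $n_1$ [1, Theorems 2 and 5]. This last result rests on four auxiliary lemmas.

These are the simplest earlier proofs that I know. The journal version of the work is [2]; all numbering and comparisons here refer to the arXiv text [1]. The conflict-graph description of constraints such as (1) is due to Shao, Chen, Avestimehr and Li [3]. The same piecewise affine function appears, for a different channel, in an entropy inequality of Bühler and Wunder [4, Lemma 1]. Their proof also splits by parity.

### What is new

The capacity values and the periodic optimal schemes are due to [1]. The contribution here is the proofs.

1. Section 2 proves the main theorem by a set inclusion that certifies optimality for arbitrary channel parameters. Optimality is established without counting segments, forming subproblems or computing a rate.
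2. Section 3 treats all asymmetric channels. The same certificate handles the periodic case, and one union bound handles the rest.
3. Section 4 proves both theorems on the number of messages by one pigeonhole argument.

No result of [1] is assumed. The bounds and numerical work on Gaussian channels in [1, Section IV] are a separate topic and are not discussed.

## 2. Proof of the main theorem

Call a scheme $(G_1,G_2)$ **saturated** if

$$I_1\setminus G_1\subseteq G_2+\beta_1,\qquad I_2\setminus G_2\subseteq G_1+\beta_2 .$$

That is, every level that a user leaves unused is occupied by interference at that user's own receiver.

**Exchange Lemma.** *Every saturated scheme has maximum sum-rate.*

*Proof.* Let $(A_1,A_2)$ be any scheme. If $x\in A_i\setminus G_i$, then $x-\beta_i$ lies in $G_j$ by saturation, and outside $A_j$ by (1). Hence

$$|A_1\setminus G_1|\le|G_2\setminus A_2|,\qquad |A_2\setminus G_2|\le|G_1\setminus A_1|.$$

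Adding these, and then adding $|A_1\cap G_1|+|A_2\cap G_2|$ to both sides, gives $|A_1|+|A_2|\le|G_1|+|G_2|$. ∎

This is a measure version of a standard fact about graphs, the easy direction of König's duality: an independent set is maximum if its complement can be matched into it. Here the channel supplies the matching.

**Theorem A.** *In the symmetric channel, $R(1)=\frac12$, and for $0\le\alpha<1$,*

$$R(\alpha)=\frac{1+\operatorname{dist}(1,\,2\beta\mathbb Z)}{2},\qquad \beta=1-\alpha .$$

*For every $\alpha$, some scheme gives both users rate $R(\alpha)$.*

*Proof.* For $\beta=0$, the scheme $\big([0,\frac12),[\frac12,1)\big)$ is saturated.

For $\beta>0$, put $P=[0,\beta)+2\beta\mathbb Z$ and $G=P\cap[0,1)$. Since $P+\beta=\mathbb R\setminus P$, the pair $(G,G)$ is a scheme. If $x\in[0,1)\setminus G$, then $x\ge\beta$ and $x-\beta\in P$, so $x-\beta\in G$. Thus $(G,G)$ is saturated, and $R(\alpha)=|G|$.

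The function $x\mapsto\operatorname{dist}(x,2\beta\mathbb Z)$ has slope $+1$ on $P$ and $-1$ off $P$, apart from its corners. Integrating the slope over $[0,1]$ gives $\operatorname{dist}(1,2\beta\mathbb Z)=2|G|-1$. ∎

**Reading off the original statement.** At $\beta=1/m$, the distance is $0$ for even $m$ and $\beta$ for odd $m$. So $R=\frac12$ at $\alpha=\frac{2n-1}{2n}$, and $R=1-\frac\alpha2>\frac12$ at $\alpha=\frac{2n}{2n+1}$.

For $\frac1{m+1}\le\beta\le\frac1m$ we have $m\beta\le1\le(m+1)\beta$. The distance is then $1-m\beta$ for even $m$ and $(m+1)\beta-1$ for odd $m$. So $R$ is affine between consecutive listed points, and its values at those points give the stated monotonicity. This proves all of [1, Theorem 1]. The pair $(G,G)$ is the scheme of [1, Corollary 1].

## 3. Asymmetric channels

Translating the two conditions in (1) shows that they are interchanged when $(\beta_1,\beta_2)$ is replaced by $(-\beta_2,-\beta_1)$. This symmetry was noted in [1, Lemma 1]. We therefore regard $\beta_1,\beta_2$ as arbitrary real numbers, and assume without loss of generality that

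$$d:=\beta_1+\beta_2\ge0 .$$

Call the channel **periodic** if

$$d>0,\qquad \beta_i\ge0,\qquad n_i-\beta_i\le n_j\qquad(i=1,2). \tag{2}$$

In terms of the original gains, this says that both cross gains are at most $n_{22}$ or both are at least $n_{11}$, and that the four gains are not all equal. In particular, symmetric channels with $\alpha<1$ are periodic.

**Theorem B.**

(a) *In a periodic channel, the sets $G_i=\big([0,\beta_i)+d\mathbb Z\big)\cap I_i$ form an optimal scheme. Hence*

$$C=\sum_{i=1}^2\Big(\beta_i\lfloor n_i/d\rfloor+\min\{\beta_i,\ n_i-d\lfloor n_i/d\rfloor\}\Big).$$

(b) *In any other channel, put $S=I_2\cap(I_1-\beta_1)$ and $S'=I_2\cap(I_1+\beta_2)$. Then*

$$C=n_1+n_2-\max\{|S|,|S'|\}.$$

*This is attained by the scheme $\big(I_1,\ I_2\setminus(S\cup S')\big)$, which has at most one message per user.*

*Proof.* (a) Put $P_i=[0,\beta_i)+d\mathbb Z$. Then

$$P_j+\beta_i=[\beta_i,d)+d\mathbb Z=\mathbb R\setminus P_i,$$

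so $(G_1,G_2)$ is a scheme. If $x\in I_i\setminus G_i$, then $x-\beta_i\in P_j$ and $0\le x-\beta_i<n_i-\beta_i\le n_j$. Thus $x-\beta_i\in G_j$. The scheme is saturated, hence optimal.

(b) In any scheme, $A_2$ and $A_1-\beta_1$ are disjoint subsets of $I_2\cup(I_1-\beta_1)$. So the sum-rate is at most $n_1+n_2-|S|$. Likewise it is at most $n_1+n_2-|S'|$. The stated pair satisfies (1), and it attains the smaller of these bounds if one of the sets

$$S=I_2\cap[-\beta_1,\ n_1-\beta_1),\qquad S'=I_2\cap[\beta_2,\ n_1+\beta_2)$$

contains the other.

Recall that $-\beta_1\le\beta_2$. Since $n_1\ge n_2$, condition (2) can fail only if $d=0$, or $\beta_2<0$, or $n_1-\beta_1>n_2$. Then $S$ and $S'$ are, respectively, equal, both initial segments of $I_2$, or both final segments of $I_2$. So they are nested.

Finally, removing a translate of $I_1$ from $I_2$ leaves an interval or the empty set, because $n_1\ge n_2$. ∎

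Part (a) contains [1, Theorem 4]. Part (b) covers the other five cases of [1, Appendix B] and the single-message conclusion drawn from them. In the last of those cases, [1] gives the overlap to user 2 instead, with the same sum-rate.

If the gains are integers, both schemes have integer endpoints. Theorem B therefore also solves the problem with integer bit levels.

## 4. The number of messages

User 1 alone achieves sum-rate $n_1$ with one message. The next theorem gives the number of messages needed for any improvement on this.

**Theorem C.** *In a periodic channel, if a scheme has sum-rate greater than $n_1$, then each user has more than $n_1/d$ messages.*

*Proof.* Let $|A_1|+|A_2|>n_1\ge n_2$. We first show that each $A_i$ contains a progression

$$t_i,\ t_i+d,\ \dots,\ t_i+(p_i-1)d\qquad\text{with}\quad 0\le t_i<\beta_i,\quad p_id>n_j. \tag{3}$$

Let $T$ be the union of all progressions of step $d$ that start in $[0,\beta_i)$ and lie in $A_i$. It is measurable, since

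$$T=\bigcup_{k\ge0}\Big([kd,\,kd+\beta_i)\cap\bigcap_{l=0}^{k}(A_i+ld)\Big).$$

Consider the three sets

$$A_j,\qquad (A_i\setminus T)-\beta_i,\qquad T+\beta_j .$$

The first is disjoint from the other two by (1). The last two are disjoint because $x\in T$ and $x+d\in A_i$ imply $x+d\in T$. Their measures add up to $|A_1|+|A_2|>n_j$, so they cannot all lie in $I_j$.

The first set lies in $I_j$. So does the second, by (2) and the inclusion $A_i\setminus T\subseteq[\beta_i,n_i)$. Hence some $x\in T$ has $x+\beta_j\ge n_j$. Write $x=t_i+(p_i-1)d$ as the last term of a progression in the definition of $T$. Since $t_i<\beta_i$, we get $p_id>x+\beta_j\ge n_j$. This proves (3).

The progression of user $j$ lies in $I_j$, so $(p_j-1)d<n_j<p_id$, and hence $p_j\le p_i$. This holds for both choices of $i$. Therefore $p_1=p_2=:p$, and $p>n_1/d$.

For $0\le k<p$, the point $t_j+kd+\beta_i$ is outside $A_i$ by (1). It satisfies

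$$t_i+kd\ <\ t_j+kd+\beta_i\ <\ t_i+(k+1)d .$$

So no interval contained in $A_i$ contains two of the $p$ points in (3). User $i$ therefore has at least $p$ messages. ∎

**Consequences.** The optimal set $G_i$ of Theorem B(a) is a union of at most $\lceil n_i/d\rceil\le\lceil n_1/d\rceil$ intervals. A user with fewer messages than $G_i$ thus has fewer than $n_1/d$ messages, and the sum-rate is at most $n_1$. This is [1, Theorem 5]. Moreover, in a periodic channel with $C>n_1$, the least number of messages needed to attain $C$ is exactly $\lceil n_1/d\rceil$, the same for both users.

In the symmetric channel, $d=2\beta$. For $n\ge1$, the condition $\frac{2n-1}{2n}<\alpha<\frac{2n+1}{2n+2}$ says that $n<1/d<n+1$. So $n+1$ messages per user attain $C$, while limiting either user to $n$ messages reduces the maximum sum-rate to exactly $1$. This is [1, Theorem 2], together with the count in [1, Corollary 2].

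**Remark.** One of the auxiliary statements that this proof avoids is too strong as printed. Part 1 of [1, Lemma 8] asserts that the sum-rate is at most $n_{22}$ whenever user 1 leaves a whole interval of $G_1$ unused. Take $(n_{11},n_{22},n_{12},n_{21})=(5,3,2,2)$, dividing by $5$ to match the normalization there. Then $G_1=[0,3)\cup[4,5)$. The scheme $\big([0,3),[0,1)\big)$ leaves $[4,5)$ unused, yet has sum-rate $4>n_{22}$. Theorem C shows that [1, Theorem 5] is nevertheless correct.
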